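# A short proof of Weber's exactness theorem for internal algebra classifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weber proved that a morphism of polynomial 2-monads over a suitable base $T$ induces a Guitart-exact morphism $T^G:T^R\to T^S$ of internal algebra classifiers. We give a short proof from the definitions, using the Yoneda lemma and cancellation of final functors. We also correct a variance slip in the statement, and show by a counterexample that the correction is necessary.

## 1. Introduction

Let $T$ be a polynomial 2-monad on $\mathbf{Cat}/K$, with polynomial
$$K\xleftarrow{s_T}E_T\xrightarrow{p_T}B_T\xrightarrow{t_T}K .$$
Algebras and their morphisms are strict unless called lax. A morphism of polynomial monads $F:S\to T$ is called a *polynomial adjunction of 2-monads* in [W]. It allows one to speak of $S$-algebras internal to a $T$-algebra. The *classifier* $T^S$ is the universal $T$-algebra containing an internal $S$-algebra. A further morphism $G:R\to S$ induces $T^G:T^R\to T^S$. The definitions are recalled in §2 and §5.

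The main theorem of [W], Theorem 3.3.2, is the following. It explains why constructions such as the modular envelope are computed by ordinary left Kan extension.

**Theorem.** *Let*
$$(\mathbf{Cat}/I,R)\xrightarrow{G}(\mathbf{Cat}/J,S)\xrightarrow{F}(\mathbf{Cat}/K,T)$$
*be polynomial adjunctions of 2-monads. If $I,J,K$ are discrete and $p_T$ is a discrete fibration with finite fibres, then $T^G:T^R\to T^S$ is exact.*

**The variance.** The statement in [W] reads "discrete *op*fibration". This is a slip. The proof there (§5.7) uses the hypothesis to conclude that $T$ is opfamilial, and the criterion it invokes, recalled in [W, §4.6], asks for a fibration. With "opfibration" the statement is false, as we show in §7.

The two hypotheses coincide when $B_T$ is a groupoid. This includes the monads for monoidal, braided and symmetric monoidal categories, and all the applications in [W, §3.4]. We prove the theorem for arbitrary $B_T$.

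**Previous work.** For polynomials in $\mathbf{Set}$, the setting of Batanin and Berger [BB], there is a short proof [W, Theorem 5.7.2]. For the symmetric monoidal category monad, Batanin, Kock and Weber [BKW] relate exactness to the conditions of Getzler and of Kaufmann–Ward.

To my knowledge, the only proof of the general theorem is Weber's. It has four parts:

- the computation of classifiers by crossed double categories and their 2-categories of corners [W2];
- a theory of $\pi_0$-exact squares of 2-categories, lax coends and lax wedges [W, §§5.1–5.5];
- a simplicial description of $T^G$ [W, §5.6];
- the theorems of [W1] on opfamilial 2-functors and sifted colimits.

**What is new.** The proof below uses none of these four ingredients. For the relevant double categories, we show that a codescent cocone is universal if and only if it is bijective on objects and exact (Lemma 1). The functor $T$ preserves both properties (Lemma 2). The theorem then follows from two commutative squares of comma categories (§6).

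We assume only textbook facts about final functors, Guitart's equivalent definitions of exactness, and the fact that polynomial functors and their morphisms are cartesian.

## 2. Exact squares

A functor $U$ is *final* if every $d\downarrow U$ is connected, which includes being nonempty. Equivalently, restriction along $U$ does not change colimits [M, IX.3]. *Initial* functors are dual. We use the following standard facts.

- **(F1)** If $U$ is final, then $V$ is final if and only if $VU$ is. The same holds for initial functors.
- **(F2)** Right adjoints are final, and finite products of final functors are final.
- **(F3)** If $f$ is an opfibration, the inclusion $f^{-1}(y)\to f\downarrow y$ is a right adjoint, hence final.

Consider a square in $\mathbf{Cat}$:
$$\begin{array}{ccc}P&\xrightarrow{\ r\ }&B\\ {\scriptstyle l}\big\downarrow&&\big\downarrow{\scriptstyle g}\\ A&\xrightarrow{\ f\ }&C\end{array}\qquad\qquad \phi:fl\Rightarrow gr .$$
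Given $x\in A$, $y\in B$ and $\gamma:fx\to gy$, form the category of triples
$$(h\in P,\ \ v:x\to lh,\ \ w:rh\to y)\quad\text{with}\quad gw\circ\phi_h\circ fv=\gamma .$$
Its arrows are the arrows of $P$ compatible with $v$ and $w$. The square is *exact* if all these categories are connected. Each of the following restates this condition.

- **(E1)** For every $y$, the induced functor $r\downarrow y\to f\downarrow gy$ is final.
- **(E2)** For every $x$, the induced functor $x\downarrow l\to fx\downarrow g$ is initial.
- **(E3)** For all $x,y$, the map $\operatorname{colim}_{(h,w)\in r\downarrow y}A(x,lh)\to C(fx,gy)$ is bijective.

Equivalently [G], pasting the square onto any pointwise left Kan extension along $f$ gives a pointwise left Kan extension along $r$. This is the definition used in [W]. It follows from (E1) by the colimit formula for Kan extensions.

A pullback square in which $f$ is an opfibration is exact. Indeed, $r$ is then an opfibration with $r^{-1}(y)\cong f^{-1}(gy)$, so (F3) and (F1) give (E1).

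Since $K$ is discrete, $\mathbf{Cat}/K$ is the 2-category of $K$-indexed families of categories. Comma objects and Kan extensions in it are computed componentwise. It therefore suffices to prove exactness componentwise, and we read all the notions of §§2–3 componentwise in $\mathbf{Cat}/K$.

A morphism of $T$-algebras $f:(A,a)\to(A',a')$ is *exact* if the commutative square
$$\begin{array}{ccc}TA&\xrightarrow{\ Tf\ }&TA'\\ {\scriptstyle a}\big\downarrow&&\big\downarrow{\scriptstyle a'}\\ A&\xrightarrow{\ f\ }&A'\end{array}$$
is exact.

## 3. Recognising a codescent object

Let $X$ be a category object in $\mathbf{Cat}$. Write $s,t:X_1\to X_0$ for source and target, $\iota:X_0\to X_1$ for the unit, and $k*h$ for composition, defined when $th=sk$.

A *cocone* on $X$ with vertex $C$ is a functor $q:X_0\to C$ together with a natural transformation $\theta:qs\Rightarrow qt$ such that
$$\theta_{\iota x}=1,\qquad \theta_{k*h}=\theta_k\circ\theta_h .$$
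Call the cocone *exact* if $\theta$ is an exact square, with $l=s$, $r=t$ and $f=g=q$. Call it *universal* if every cocone factors through it by a unique functor.

A universal cocone always exists. Adjoin to $X_0$ an arrow $\theta_h:sh\to th$ for each object $h$ of $X_1$, and impose naturality and the two equations above. The resulting category is the *codescent object* of $X$.

**Lemma 1.** *Suppose that $t$ is an opfibration. A cocone $(q,\theta)$ on $X$ is universal if and only if it is exact and $q$ is bijective on objects.*

*Proof.* Let $(q,\theta)$ be the universal cocone just constructed, with vertex $C$. Clearly $q$ is bijective on objects. Fix $x\in X_0$ and define $\Psi:X_0\to\mathbf{Set}$ by
$$\Psi(y)=\operatorname*{colim}_{(h,w)\in t\downarrow y}X_0(x,sh)\ \cong\ \operatorname*{colim}_{h\in t^{-1}(y)}X_0(x,sh),$$
where the isomorphism comes from (F3). Thus every element of $\Psi(y)$ is a class $[h,v]$ with $th=y$ and $v:x\to sh$. For every arrow $\sigma:h\to h'$ of $X_1$ we have
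$$\Psi(t\sigma)[h,v]=[h',\,s\sigma\circ v].\tag{1}$$
By (E3), we must show that the map
$$\beta:\Psi(y)\to C(qx,qy),\qquad \beta[h,v]=\theta_h\circ qv,$$
is bijective. We do so by making $C$ act on $\Psi$.

For $k\in X_1$ define
$$\psi_k:\Psi(sk)\to\Psi(tk),\qquad \psi_k[h,v]=[k*h,v].$$
This is well defined because $k*-:t^{-1}(sk)\to t^{-1}(tk)$ is a functor commuting with $s$.

To check naturality in $k$, take $\tau:k\to k'$ and $[h,v]\in\Psi(sk)$. Choose $\sigma:h\to h'$ with $t\sigma=s\tau$. Applying (1) to $\tau*\sigma$ and to $\sigma$ gives
$$\Psi(t\tau)\,\psi_k[h,v]=[k'*h',\,s\sigma\circ v]=\psi_{k'}\,\Psi(s\tau)[h,v].$$
The unit and associativity laws for $*$ now show that $(\Psi,\psi)$ is a cocone. It induces a functor $\bar\Psi:C\to\mathbf{Set}$.

The maps $\beta$ commute with the generators $qw$ and $\theta_k$ of $C$. They therefore form a natural transformation $\bar\Psi\to C(qx,-)$. In the other direction, put
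$$\alpha(\gamma)=\bar\Psi(\gamma)[\iota x,1_x].$$
Naturality of $\beta$ gives $\beta\alpha(\gamma)=\gamma$. Equation (1) with $\sigma=\iota v$ gives
$$\alpha\beta[h,v]=\psi_h\,\Psi(v)[\iota x,1_x]=\psi_h[\iota sh,v]=[h,v].$$
So $\beta$ is bijective.

Conversely, let $(q',\theta')$ be an exact cocone with vertex $C'$ and with $q'$ bijective on objects. The comparison functor $m:C\to C'$ is bijective on objects. On hom-sets it satisfies $m\beta=\beta'$, where $\beta'$ is the bijection (E3) for $\theta'$. Hence $m$ is an isomorphism. ∎

For crossed double categories, this description of the hom-sets is Weber's corner formula [W2], extended to the non-split case by Štěpán [Š]. Letting generators act on the expected normal forms is van der Waerden's device [vdW]. The converse is akin to the fact that a bijective-on-objects functor is the codescent map of its comma kernel [St, Proposition 3].

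## 4. The functor $T$ preserves exact squares

In §§4–6 we assume the hypotheses of the Theorem. Write $E_b$ for the finite fibre of $p_T$ over $b$. An arrow $u:b\to b'$ induces a function $u^*:E_{b'}\to E_b$.

Unwinding $T=\Sigma_{t_T}\Pi_{p_T}\Delta_{s_T}$ gives the following description of $TA$.

- An object is a pair $(b,x)$, where $b\in B_T$ and $x=(x_e\in A_{s_Te})_{e\in E_b}$. It lies over $t_Tb\in K$.
- An arrow $(b,x)\to(b',x')$ is a pair $(u,\xi)$, where $u:b\to b'$ and $\xi=(\xi_e:x_{u^*e}\to x'_e)_{e\in E_{b'}}$.
- Composition is $(w,\zeta)\circ(u,\xi)=\big(wu,\ (\zeta_e\circ\xi_{w^*e})_e\big)$.

On functors and natural transformations, $T$ acts entry by entry.

**Lemma 2.** *$T$ preserves bijective-on-objects functors, opfibrations and exact squares.*

*Proof.* The first claim is clear. For the second, lift $(u,\xi)$ by lifting each $\xi_e$ opcartesianly. By the composition formula, the universal property of this lift can be checked entry by entry, where it holds by construction.

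For the third, let $f:A\to C$ be any functor over $K$ and let $(b,y)\in TC$. The objects of $Tf\downarrow(b,y)$ whose structure arrow has the form $(1_b,\xi)$ make up a full subcategory
$$\prod_{e\in E_b}(f\downarrow y_e)\ \hookrightarrow\ Tf\downarrow(b,y).$$
The inclusion has the left adjoint $\big((b',x),(u,\xi)\big)\mapsto(x_{u^*e},\xi_e)_e$, so it is final.

Now take an exact square as in §2 and an object $(b,y)\in TB$. We obtain a commutative square
$$\begin{array}{ccc}\prod_e (r\downarrow y_e)&\longrightarrow&\prod_e (f\downarrow gy_e)\\ \big\downarrow&&\big\downarrow\\ Tr\downarrow(b,y)&\longrightarrow&Tf\downarrow Tg(b,y).\end{array}$$
The vertical functors are final. The top functor is a finite product of final functors, by (E1), so it is final. By (F1) the bottom functor is final, which is (E1) for the image of the square under $T$. ∎

For particular monads, the same final subcategory is used for another purpose in [W, §2.3].

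## 5. The classifier

We first recall why $T^S$ is a codescent object in $T$-algebras. This observation goes back to Lack, Batanin and Weber [L, B, W2], and amounts to transposing the definition.

The adjunction $F$ consists of a 2-adjunction $F_!\dashv F^*$, given by composition with and pullback along $J\to K$, and a 2-natural transformation $F^c:F_!S\to TF_!$ compatible with units and multiplications. Since everything is polynomial, $T$ preserves pullbacks, and the naturality squares of $\mu=\mu^T$ and of $F^c$ are pullbacks [W1, §3.2].

Let $\varepsilon$ be the counit of $F_!\dashv F^*$. A $T$-algebra $(V,a)$ gives an $S$-algebra $(F^*V,\bar a)$, where $\bar a$ is the transpose of $a\cdot T\varepsilon_V\cdot F^c_{F^*V}$.

An *internal $S$-algebra* in $V$ is a lax morphism $1\to F^*V$. Writing $\pi:S1\to1$ for the unique map, this is a map $z:1\to F^*V$ with a 2-cell $\zeta:\bar a\cdot Sz\Rightarrow z\cdot\pi$ such that
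$$\zeta\cdot\eta^S_1=1,\qquad \zeta\cdot\mu^S_1=(\zeta\cdot S\pi)\circ(\bar a\cdot S\zeta).\tag{2}$$
By definition, morphisms $T^S\to V$ correspond naturally to internal $S$-algebras in $V$. The morphism $T^G$ corresponds to the restriction along $G$ of the universal internal $S$-algebra.

Put $L=TF_!$ and $\delta=\mu F_!\cdot TF^c:LS\to L$. The axioms for $F^c$ make $\delta$ a right action of $S$ on $L$. So we can form the bar construction $X_n=LS^n1$, a simplicial $T$-algebra. Its Segal squares are the naturality squares of $\delta$ at the maps $S^n\pi$, and these are pullbacks. Hence $X$ is a category object, with
$$X_0=TJ,\qquad s=\delta_1,\qquad t=L\pi,\qquad \iota=L\eta^S_1,\qquad *=L\mu_1^S .$$
The projections $X_2\to X_1$ are $\delta_{S1}$ and $LS\pi$. Every functor to a discrete category is an opfibration, so $F_!\pi:F_!S1\to J$ is one. By Lemma 2, $t$ is an opfibration.

Maps $z:W\to F^*V$ correspond to algebra morphisms $\hat z=a\cdot T(\varepsilon_V\cdot F_!z):LW\to V$, and likewise for 2-cells. Under this correspondence,
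$$\widehat{z\cdot w}=\hat z\cdot Lw,\qquad \widehat{\bar a\cdot Sz}=\hat z\cdot\delta_W .$$
The second equation holds because both sides restrict along the unit of $T$ to $\hat z\cdot F^c_W$. The same equations hold for 2-cells.

Thus $\zeta$ transposes to $\hat\zeta:\hat zs\Rightarrow\hat zt$, and (2) transposes to the two cocone equations. So $T^S$ is the vertex of the universal cocone $(q_S,\theta_S)$ on $X$ *in $T$-algebras*.

The same applies to $R$. Let $G_0:I\to J$ be the map underlying $G$. Restriction along $G$ replaces the underlying family $(z_j)_{j\in J}$ of an internal algebra by $(z_{G_0i})_{i\in I}$. Therefore
$$T^G\cdot q_R=q_S\cdot TG_0,\tag{3}$$
since both sides are morphisms out of the free algebra $TI$ that agree on $I$. This is all we need to know about $T^G$.

**Lemma 3.** *The cocone $(q_S,\theta_S)$ is exact, and $q_S$ is bijective on objects.*

*Proof.* Let $(q,\theta)$, with vertex $C$, be the universal cocone on $X$ in $\mathbf{Cat}/K$. It has both properties by Lemma 1. We show that it is also universal in $T$-algebras.

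By Lemma 2, each $T^nX$ is a category object whose target map is an opfibration, and the cocone $(T^nq,T^n\theta)$ on it is exact and bijective on objects. By Lemma 1, this cocone is universal.

The usual argument for creation of colimits now applies. Universality for $n=1$ gives a unique $c:TC\to C$ with
$$c\cdot Tq=q\cdot\mu,\qquad c\cdot T\theta=\theta\cdot\mu.\tag{4}$$
The unit and associativity laws for $c$ hold after precomposition with the universal cocones for $n=0$ and $n=2$, respectively. Hence they hold.

A cocone in $T$-algebras with vertex $(V,a)$ induces a unique functor $m:C\to V$. The functors $m\cdot c$ and $a\cdot Tm$ agree on $(Tq,T\theta)$, so they are equal and $m$ is an algebra morphism. We may therefore identify $(q,\theta)$ with $(q_S,\theta_S)$. ∎

## 6. Proof of the Theorem

**Step 1. The algebra morphisms $t$ and $TG_0$ are exact.**

Each has the form $Tf$ with $f$ a functor to a discrete category. Its algebra square is the naturality square of $\mu$ at $f$. This is a pullback in which $Tf$ is an opfibration, so it is exact by §2.

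**Step 2. The algebra morphisms $q_S$ and $q_R$ are exact.**

Write $(q,\theta)$ for $(q_S,\theta_S)$, and let $y\in TX_0$. Consider
$$\begin{array}{ccc}Tt\downarrow y&\xrightarrow{\ T\theta\ }&Tq\downarrow Tq(y)\\ {\scriptstyle\mu}\big\downarrow&&\big\downarrow{\scriptstyle(\mu,\,c)}\\ t\downarrow\mu y&\xrightarrow{\ \theta\ }&q\downarrow q\mu y .\end{array}$$
This commutes by (4): both routes send $(h,w)$ to $(s\mu h,\ q\mu w\circ\theta_{\mu h})$.

By (E1), the left functor is final by Step 1, the bottom one by Lemma 3, and the top one by Lemmas 3 and 2. By (F1), the right functor is final.

Every object of $T(T^S)$ has the form $Tq(y)$, so we have verified (E1) for the algebra square of $q_S$. The same argument applies to $q_R$.

**Step 3. The algebra morphism $T^G$ is exact.**

For an algebra morphism $f:(A,a)\to(A',a')$ and $x\in A$, write
$$f_x:\ x\downarrow a\ \longrightarrow\ fx\downarrow a'$$
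for the induced functor. By (E2), $f$ is exact if and only if every $f_x$ is initial. For $x\in TI$, equation (3) gives
$$(T^G)_{q_Rx}\circ(q_R)_x=(q_S)_{TG_0(x)}\circ(TG_0)_x .$$
The last three of these four functors are initial by Steps 1 and 2. By (F1), so is $(T^G)_{q_Rx}$. Every object of $T^R$ has the form $q_Rx$, so $T^G$ is exact. ∎

**Remark.** The proof gives slightly more. Discreteness of $I$ and $J$ was used only to know that $t_R:B_R\to I$, $t_S:B_S\to J$ and $G_0$ are opfibrations, so that hypothesis suffices. Also, $T^G$ entered only through (3). So, for discrete $I$ and $J$, every algebra morphism $T^R\to T^S$ that sends the generating objects $I$ into the generating objects $J$ is exact.

For the symmetric monoidal category monad, the conclusion of Step 2 is the hereditary condition of [BKW].

## 7. The statement with "opfibration" is false

**Proposition.** *There are data as in the Theorem, except that $p_T$ is a discrete opfibration with finite fibres, for which $T^G$ is not exact.*

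*Proof.* Let $M=\{0,1,2\}$, a monoid under $m\oplus n=\min(m+n,2)$. Let $B$ be the category with objects $M\sqcup\{\star\}$ whose only non-identity arrow is $\star\to2$. Regard $M$ as a discrete category. The inclusion $p:M\to B$ is a discrete opfibration whose fibres have at most one element.

Let $T$ be the 2-functor given by the polynomial $1\leftarrow M\xrightarrow{p}B\to1$. By the adjunction defining $\Pi_p$, the arrows of $TA$ over $u:[1]\to B$ are the functors $[1]\times_BM\to A$. Hence $TA$ is $M\times A$ with one new object $\star$ and exactly one arrow $\star\to(2,x)$ for each $x\in A$.

Define
$$\eta(x)=(0,x),\qquad \mu(m,(n,x))=(m\oplus n,x),\qquad \mu(m,\star)=\mu(\star)=\star,$$
and use the same formulas on arrows coming from $A$. There is at most one arrow from $\star$ to any object of $TA$, and $2$ is absorbing in $M$. So these formulas extend uniquely to 2-natural transformations, and the monad laws follow from the monoid laws.

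The composite polynomial for $T^2$ has as its middle map the inclusion $M\times M\to TB$. This is the pullback of $p$ along $\mu_1:TB\to B$. Likewise, the pullback of $p$ along $\eta_1$ is $1\to1$. These pullback squares induce $\mu$ and $\eta$, so $T$ is a polynomial 2-monad.

Let $G_0$ be the inclusion $I=\{i\}\to J=\{i,j\}$. Let $R$ and $S$ be the identity monads on $\mathbf{Cat}/I$ and $\mathbf{Cat}/J$, mapped to $T$ by its unit. By (2), their internal algebras are just families of objects. Thus $T^G$ is $TG_0:TI\to TJ$.

Take $y=(1,(1,j))\in T^2J$. The only arrow into $y$ is its identity, and $y$ is not in the image of $T^2G_0$. So $T^2G_0\downarrow y$ is empty. But $TG_0\downarrow\mu y$ contains the arrow $\star\to(2,j)$. Hence (E1) fails.

To see the failure in terms of Kan extensions, take the constant functor $TI\to\{\bot<\top\}$ with value $\top$. Its left Kan extension along $TG_0$ has value $\top$ at $\mu y$. The left Kan extension along $T^2G_0$ of its composite with $\mu$ has value $\bot$ at $y$. ∎

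## References

- **[B]** M. Batanin, *The Eckmann–Hilton argument and higher operads*, Adv. Math. 217 (2008).
- **[BB]** M. Batanin and C. Berger, *Homotopy theory for algebras over polynomial monads*, Theory Appl. Categ. 32 (2017); arXiv:1305.0086.
- **[BKW]** M. Batanin, J. Kock and M. Weber, *Regular patterns, substitudes, Feynman categories and operads*, Theory Appl. Categ. 33 (2018), 148–192; arXiv:1510.08934.
- **[G]** R. Guitart, *Relations et carrés exacts*, Ann. Sci. Math. Québec 4 (1980), 103–125.
- **[L]** S. Lack, *Codescent objects and coherence*, J. Pure Appl. Algebra 175 (2002), 223–241.
- **[M]** S. Mac Lane, *Categories for the Working Mathematician*, 2nd ed., Springer, 1998.
- **[Š]** M. Štěpán, *Factorization systems and double categories*, arXiv:2305.06714.
- **[St]** R. Street, *Categorical and combinatorial aspects of descent theory*, arXiv:math/0303175.
- **[vdW]** B. L. van der Waerden, *Free products of groups*, Amer. J. Math. 70 (1948), 527–528.
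- **[W]** M. Weber, *Algebraic Kan extensions along morphisms of internal algebra classifiers*, Tbilisi Math. J. 9 (2016); arXiv:1511.04911. Numbering and quotations refer to the arXiv version.
- **[W1]** M. Weber, *Polynomials in categories with pullbacks*, Theory Appl. Categ. 30 (2015); arXiv:1106.1983.
- **[W2]** M. Weber, *Internal algebra classifiers as codescent objects of crossed internal categories*, Theory Appl. Categ. 30 (2015); arXiv:1503.07585.
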